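\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exploded Yarn Balls and Still Faster Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finite type invariants}

\begin{abstract}
Every finite type invariant of type $d$ can be evaluated in time $V^{d/6+o(d)}$ on a yarn ball knot of volume $V$, and in time $n^{d/8+o(d)}$ on a diagram with $n$ crossings. The best earlier exponents were $\frac43\lceil d/2\rceil$ and $\lceil d/2\rceil$. We also lower the exponent of $V$ for each individual $d\ge2$, and prove that the Casson invariant is cheaper to compute in 3D than in 2D.
\end{abstract}

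\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Bar-Natan, Bar-Natan, Halacheva and Scherich \cite{Yarn} proposed measuring a knot by the volume $V$ that it fills when made of yarn of unit width. Their main theorem computes any invariant of type $d$ in time roughly $V^d$. In a sequel \cite{Eff} they reached time roughly $n^{\lceil d/2\rceil}$ on diagrams with $n$ crossings. A yarn ball projects to about $V^{4/3}$ crossings, so the sequel also lowered the exponent of $V$, to $\frac43\lceil d/2\rceil$. To our knowledge these are the best bounds in the literature for general finite type invariants.

For large $d$ we divide both exponents by four. The algorithm of \cite{Eff} sees only the order in which the knot visits its crossings. Ours also uses the fact that a plane sweeping through a yarn ball meets the yarn only about $V^{2/3}$ times at any moment.

\subsection{Computational complexities of knot invariants}
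We follow the notation of \cite{Yarn}. For a rational valued knot invariant $\zeta$, the worst-case time needed on diagrams with $n$ crossings is $C_\zeta(2D,n)$, and on yarn balls of volume $V$ it is $C_\zeta(3D,V)$. Yarn balls are given as knots in a cubical grid, as in \cite[Section 2]{Yarn}. The relations $\lesssim$ and $\sim$ disregard constant factors and powers of the logarithm of the input size, both of which may depend on $\zeta$ and $d$. We write $f\ll g$ if $g/f$ outgrows all such factors. Our algorithms are deterministic and use random access memory.

\subsection{2D and 3D algorithms}
Our main result is the following.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} (Proof in Section \ref{sec:fti}) \textit{There is a function $\delta(d)=O(d^{3/4}\sqrt{\log d})$ such that every invariant $\zeta$ of type $d\ge2$ satisfies}
\[ C_\zeta(3D,V)\lesssim V^{d/6+\delta(d)},\qquad C_\zeta(2D,n)\lesssim n^{d/8+\delta(d)}. \]

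The error term makes this a statement about large $d$. A second algorithm improves on \cite{Eff} from $d=3$ onwards.

\medskip
\noindent\textbf{Theorem \ref{thm:explicit}.} (Proof in Section \ref{sec:fti}) \textit{Every invariant $\zeta$ of type $d\ge1$ satisfies}
\[ C_\zeta(3D,V)\lesssim V^{d/3+1},\qquad C_\zeta(2D,n)\lesssim n^{(d+3)/4}. \]

For $d=2$ the earlier bound $V^{4/3}$ is already the size of the diagram, so it can be beaten only by leaving most crossings unlisted. Every type 2 invariant is an affine function of the Casson invariant $v_2$.

\medskip
\noindent\textbf{Theorem \ref{thm:casson}.} (Proof in Section \ref{sec:grid}) \textit{$C_{v_2}(3D,V)\lesssim V^{5/4}$, while $C_{v_2}(2D,n)\sim n$.}
\medskip

Hence $C_{v_2}(3D,V)\ll C_{v_2}(2D,V^{4/3})$. In the language of \cite{Yarn}, the Casson invariant joins the linking number in being \emph{computationally 3D}, or C3D, and no future 2D algorithm can change that. The exponents of $V$ compare as follows.
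\[
\begin{array}{l|cccccc}
\text{type} & 2&3&4&5&6& d\to\infty\\ \hline
\text{\cite{Yarn}} & 2&3&4&5&6& d\\
\text{\cite{Eff}} & 4/3&8/3&8/3&4&4& 2d/3+O(1)\\
\text{this paper} & 5/4&2&7/3&8/3&3& d/6+o(d)
\end{array}
\]

The closest work outside knot theory is on counting permutation patterns, which are Gauss diagrams with all tails to the left of all heads. Berendsohn, Kozma and Marx \cite{BKM} count patterns of length $d$ in time $n^{d/4+o(d)}$. Theorem \ref{thm:explicit} has the same slope, for all Gauss diagrams and with a constant error term. Gaspers \cite{Gas} recently lowered the slope for permutations to $253/1215\approx0.208$.\footnote{Gaspers reports that the subexponential algorithms for \#3-SAT announced in 2026 do not, as far as he knows, affect this bound. Kozma \cite{Koz} applies faster \#3-SAT algorithms to pattern counting. We use none of these algorithms, and have not examined whether \cite{Koz} bears on fixed $d$.} Even a lossless transfer of his bound to knots would give slopes of about $0.208$ in 2D and $0.278$ in 3D, against our $0.125$ and $0.167$.

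Several of our tools are borrowed. Splitting an inequality according to the first differing binary digit is the device of \cite[Section 4]{Yarn}. Cutting the line into intervals before dynamic programming appears in \cite{CKS,BKM}, and sweeping through random labels in \cite{Gas}. Planar separators have been used for quantum invariants, for instance in \cite{Bur,BV}. Lemmas \ref{lem:cycle} and \ref{lem:triangle} rest on \cite{AYZ} and \cite{NPRR}, and the link between small patterns and $4$-cycles is due to \cite{DG}.

\subsection{Further directions}
For $d\ge3$ our 3D bounds are what our 2D bounds give at $n=V^{4/3}$. So the expectation in \cite{Yarn} that most finite type invariants are C3D remains open, and we do not claim that any of the new exponents is optimal.

\medskip
\noindent\textbf{Question.} \textit{Does the projection of Section \ref{sec:grid} give 3D savings for every $d$? Can $v_2$ be computed in time $\sim V$?}

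\section{Grid Knots and the Casson Invariant}\label{sec:grid}

A \emph{grid knot} of volume $V=L^3$ is an oriented simple closed path in the grid graph on $\{0,\dots,L-1\}^3$. Its edges are numbered in order from a base vertex. By enlarging the grid we may take $L$ to be a power of $2$. A \emph{dyadic cube} of side $2^k$ is the convex hull of the $8^k$ vertices whose coordinates have prescribed binary digits in all positions $\ge k$. The \emph{scale} of an edge is the side of the smallest dyadic cube containing it.

\subsection{The exploded projection}
Before projecting, we pull the dyadic cubes apart. If $x=\sum x_i2^i$ in binary, let $f(x)=\sum x_i10^i$. Since $f$ is increasing, the stretch
\[ (x,y,z)\mapsto(X,Y,Z)=(f(x),\,2f(y),\,4f(z)) \]
preserves the knot type. The \emph{exploded projection} is the projection of the stretched knot along $(1,1,1)$.

The \emph{offset} of a grid line in the $x$, $y$ or $z$ direction is the constant value on it of $Y-Z$, $Z-X$ or $X-Y$, respectively. A point projects into the image of the line exactly when the same linear form, evaluated at the point, equals the offset.

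We use the following fact about sums
\begin{equation}\label{eq:digits}
\sum_{i\ge0}(\alpha_i+2\beta_i+4\gamma_i)10^i,\qquad \alpha_i,\beta_i,\gamma_i\in[-1,1].
\end{equation}
\emph{If the highest nonzero triple $(\alpha_i,\beta_i,\gamma_i)$ is integral, then the sum is nonzero and has the sign of that term.} Indeed, $\alpha_i+2\beta_i+4\gamma_i$ is then a nonzero integer, and the lower terms total less than $\frac79 10^i$ in absolute value.

For example, the offsets of three grid lines $(*,y,z)$, $(x',*,z')$ and $(x'',y'',*)$ add up to
\begin{equation}\label{eq:delta}
\Delta=\big(f(x'')-f(x')\big)+2\big(f(y)-f(y'')\big)+4\big(f(z')-f(z)\big),
\end{equation}
which vanishes only if the three lines pass through one vertex.

\begin{lem}\label{lem:explode}
The exploded projection of a grid knot is a knot diagram. For $1\le R\le L$, at most $6L^3/R$ edges have scale greater than $R$. At most $12L^3R$ crossings involve an edge of scale at most $R$, and they can be listed in time $\lesssim L^3R$.
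\end{lem}

\begin{proof}
We claim that the image of a dyadic cube meets the image of a grid line only if the line passes through the cube. Let the cube have side $2^k$. At any of its points, each of $X$, $Y/2$, $Z/4$ can be written as $\sum u_i10^i$, where $u_i$ is the prescribed digit for $i\ge k$ and $u_i\in[0,1]$ for $i<k$. So the relevant linear form at this point, minus the offset of the line, is a sum \eqref{eq:digits}. If the line misses the cube, one of its two fixed coordinates has a wrong digit in some position $\ge k$, and the sum is nonzero. This proves the claim.

Taking $k=0$, a vertex projects only onto the grid lines through it. In particular, distinct parallel lines have distinct images. Three lines of different directions have concurrent images only when $\Delta=0$. Hence every multiple point of the projected knot is a transverse double point, interior to two edges.

For a power of two $r\ge2$, each dyadic cube of side $r$ contains $3r^2$ grid edges of scale $r$, so there are $3L^3/r$ such edges in all. By the claim, each can cross only the $2r^2$ lines that pass through its cube in the other two directions. The edge crossed on such a line, if any, is found by binary search. Summing the geometric series $\sum_{r>R}3L^3/r$ and $\sum_{r\le R}6L^3r$ finishes the proof.
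\end{proof}

Thus most crossings are carried by a few edges of large scale. We will handle those crossings in bulk.

\subsection{Thin matrices}
Brackets $[\,\cdot\,]$ around a condition denote $1$ if it holds and $0$ if not.

\begin{defn}
A \emph{key matrix} on $I\times J$ has entries $[\kappa(i)=\kappa'(j)]$, where the \emph{keys} $\kappa,\kappa'$ are partial functions computable in time $\sim1$, and an undefined key matches nothing. A \emph{thin matrix} is a matrix given as a signed sum of $\lesssim1$ key matrices.
\end{defn}

A thin matrix can be applied to a vector in time $\lesssim|I|+|J|$, by sorting according to keys. Entrywise products of thin matrices are thin, since keys can be paired. If $u(i)$ and $u'(j)$ are integers with $O(\log L)$ digits, then $[u(i)<u'(j)]$ is thin. To see this, shift them to be nonnegative and sum over the first binary digit in which they differ, using the preceding digits as the key.

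The next lemma adapts the division into high and low degrees from \cite{AYZ}.

\begin{lem}\label{lem:cycle}
Let $\cL\subseteq\cE$ be sets of sizes $\ell$ and $m$. Let $P$ be thin on $\cE\times\cE$, let $Q$ be thin on $\cL\times\cL$, and let $U,U'$ be thin on $\cE\times\cL$. Suppose we have a list of $s$ pairs that includes every pair outside $\cL\times\cL$ at which $P\ne0$. Then for any $h\ge1$ the sum
\[ \sum_{A,C\in\cE}\ \sum_{B,E\in\cL}P(A,C)\,Q(B,E)\,U(A,B)\,U'(C,E) \]
can be computed in time $\lesssim s+mh+\ell^2/h$.
\end{lem}

\begin{proof}
By linearity assume that $U$ and $U'$ are key matrices. Let $\bar P(u,v)$ be the sum of $P(A,C)$ over all $A$ with $U$-key $u$ and all $C$ with $U'$-key $v$. Define $\bar Q(u,v)$ in the same way from the keys of $B$ and $E$. We want $\sum_{u,v}\bar P(u,v)\bar Q(u,v)$. Call a key of $U$ or $U'$ \emph{popular} if more than $h$ columns of that matrix carry it. There are at most $2\ell/h$ popular keys.

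For a popular $u$, the row $\bar Q(u,\cdot)$ takes one matrix-vector product, hence time $\lesssim\ell$. So does the contribution of $\cL\times\cL$ to $\bar P(u,\cdot)$. The remaining contributions to $\bar P$ are tabulated once from the list. Popular $v$ are treated likewise. So the terms with at least one popular key are summed in time $\lesssim s+\ell^2/h$, after the keys are sorted.

At most $mh$ pairs $(A,B)$ share an unpopular $U$-key, and at most $mh$ pairs $(C,E)$ share an unpopular $U'$-key. The product $P(A,C)Q(B,E)$ is a thin matrix indexed by these two sets of pairs. The sum of its entries accounts for all other terms, and takes time $\lesssim mh$.
\end{proof}

\subsection{The Casson invariant}
Polyak and Viro \cite{PV} proved the following formula for a based knot diagram. Consider points $a<b<c<e$ along the knot such that $a$ passes over $c$ at one crossing and $b$ passes under $e$ at another. Then $v_2$ is the sum, over all such quadruples, of the product of the signs of the two crossings.

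\begin{thm}\label{thm:casson}
$C_{v_2}(3D,V)\lesssim V^{5/4}$, while $C_{v_2}(2D,n)\sim n$.
\end{thm}

\begin{proof}
As a function of two crossings, $[a<b][b<c][c<e]$ is a thin matrix. So the Polyak--Viro sum over any list of $n$ crossings takes time $\lesssim n$. Conversely, switching any one crossing of the standard diagram of the $(2,n)$ torus knot changes $v_2$, so every crossing must be read. This proves the 2D statement.

Now take the exploded projection of a grid knot. Let $\cE$ be its set of edges, ordered along the knot, and let $\cL$ consist of the edges of scale greater than $L^{3/4}$. Let $P(A,C)$ be the sign of the crossing if $A<C$ and $A$ passes over $C$, and $0$ otherwise. Let $Q(B,E)$ be the sign of the crossing if $B<E$ and $B$ passes under $E$, and $0$ otherwise. Then
\begin{equation}\label{eq:pv}
v_2=\sum_{A,B,C,E}P(A,C)\,Q(B,E)\,[a<b<c<e],
\end{equation}
where $a,b,c,e$ are the crossing points on $A,B,C,E$.

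1. \emph{The matrices $P$ and $Q$ are thin.} Fix the oriented directions of two non-parallel edges. They cross exactly when the offset of each lies strictly between the values of the same linear form at the two ends of the other. One coordinate is constant on both edges, and comparing its two values tells which edge is on top. This determines the sign. Each of these conditions compares an integer attached to one edge with an integer attached to the other.

2. \emph{Crossings with an edge of small scale.} Write $P=P_0+P_1$, where $P_1$ is the part supported on $\cL\times\cL$, and similarly $Q=Q_0+Q_1$. Split \eqref{eq:pv} using $PQ=P_0Q_0+PQ_1+P_1Q_0$. By Lemma \ref{lem:explode}, the crossings that support $P_0$ and $Q_0$ can be listed in time $\lesssim L^{15/4}$. By the first paragraph, the $P_0Q_0$ part is computed within the same time.

3. \emph{Expanding the order condition.} If $P(A,C)Q(B,E)\ne0$, then $A<C$, $B<E$ and $(A,C)\ne(B,E)$. So at most one of the inequalities $A\le B\le C\le E$ can be an equality, and
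\begin{align*}
[a<b<c<e]={}&[A<B][C<E]-[C\le B]+[B=C][b<c]\\
&+[A=B][C<E][a<b]+[A<B][C=E][c<e].
\end{align*}
Here the first two terms together equal $[A<B<C<E]$.

Each of the last three terms asks in which order one edge is crossed by two others. Fix the oriented directions of the three edges. If the two others are parallel, the answer is a comparison of their offsets. If not, the coordinates of the two crossings along the common edge differ by $\pm\Delta$, with $\Delta$ as in \eqref{eq:delta} and a sign that depends only on the directions. The sign of $\Delta$ is determined by the highest binary position at which one of the pairs $(x',x'')$, $(y,y'')$, $(z,z')$ differs, together with the six digits in that position. There are $\lesssim1$ such cases. Each prescribes some digits and requires three equalities of prefixes, one for each pair of edges. Its indicator is therefore a product of three key matrices, two of which we absorb into the factors indexed by $(A,C)$ and $(B,E)$.

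4. \emph{Applying Lemma \ref{lem:cycle}.} The $PQ_1$ part is now a signed sum of $\lesssim1$ sums of the form in Lemma \ref{lem:cycle}, with the names $A$ and $C$ exchanged in the terms $[C\le B]$ and $[B=C][b<c]$. The same holds for the $P_1Q_0$ part once the roles of the two crossings are exchanged. The required list is the one from Step 2. We have $s\lesssim L^{15/4}$, $m\le L^3$ and $\ell\lesssim L^{9/4}$. With $h=L^{3/4}$, the total time is $\lesssim L^{15/4}=V^{5/4}$.
\end{proof}

\section{Finite Type Invariants}\label{sec:fti}

A \emph{Gauss diagram} is a finite set of signed arrows with distinct ends on an oriented line. A based knot diagram gives one, with an arrow from the upper to the lower point of each crossing. An \emph{occurrence} of a Gauss diagram $D$ in a Gauss diagram $G$ is a map from arrows of $D$ to arrows of $G$ that preserves signs and, taking tails to tails and heads to heads, is strictly increasing on ends. Let $\langle D,G\rangle$ be the number of occurrences.

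\begin{thm}[Goussarov--Polyak--Viro \cite{GPV}]\label{thm:gpv}
For each invariant $\zeta$ of type $d$ there are constants $\omega_D$, indexed by the Gauss diagrams $D$ with at most $d$ arrows, such that $\zeta(K)=\sum_D\omega_D\langle D,G\rangle$ whenever $G$ is the Gauss diagram of a based diagram of $K$.
\end{thm}

The number of terms depends only on $d$, so it is enough to compute each $\langle D,G\rangle$ separately.

\begin{thm}\label{thm:explicit}
Every invariant $\zeta$ of type $d\ge1$ satisfies $C_\zeta(3D,V)\lesssim V^{d/3+1}$ and $C_\zeta(2D,n)\lesssim n^{(d+3)/4}$.
\end{thm}

\begin{proof}
Proposition \ref{prop:explicit} below computes each $\langle D,G\rangle$ in time $\lesssim n^{(d+3)/4}$. For a grid knot, Lemma \ref{lem:explode} with $R=L$ lists all $n\le12V^{4/3}$ crossings of a diagram in time $\lesssim V^{4/3}$. Sorting their ends gives $G$.
\end{proof}

That argument makes no use of the planarity of the diagram. Planarity enters through the next definition.

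\begin{defn}
An ordering of the arrows of $G$ has \emph{width} at most $w$ if, for each initial segment $I$ of the ordering, at most $w$ pairs of consecutive ends on the line consist of an end of an arrow in $I$ and an end of an arrow outside $I$.
\end{defn}

\begin{thm}\label{thm:main}
There is a function $\delta(d)=O(d^{3/4}\sqrt{\log d})$ such that every invariant $\zeta$ of type $d\ge2$ satisfies $C_\zeta(3D,V)\lesssim V^{d/6+\delta(d)}$ and $C_\zeta(2D,n)\lesssim n^{d/8+\delta(d)}$.
\end{thm}

\begin{proof}
Given an ordering of width at most $w$, Proposition \ref{prop:width} below computes each $\langle D,G\rangle$ in time $\lesssim w^{d/4}n^{O(d^{3/4}\sqrt{\log d})}$. (Diagrams $D$ with fewer than two arrows are counted directly.) It remains to find orderings with $w=O(V^{2/3})$ and $w=O(\sqrt n)$, respectively.

For a grid knot, list the $n\le12V^{4/3}$ crossings of the exploded projection and sort them lexicographically by position in the plane. Each initial segment is cut off by a straight line in general position. This line meets the image of each of the $3L^2$ grid lines once, so at most $3L^2$ arcs of the diagram join crossings on opposite sides of it. Thus $w\le3V^{2/3}$.

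For a planar diagram we use the Lipton--Tarjan theorem \cite{LT}. In linear time it splits the vertices of an $n$-vertex planar graph into a separator of size at most $\sqrt{8n}$ and two parts of size at most $2n/3$, with no edge between the two parts. List the first part, then the separator, then the second part, ordering both parts recursively. Degrees are at most $4$, so the width obeys $w(n)\le w(2n/3)+4\sqrt{8n}$. Hence $w(n)=O(\sqrt n)$.
\end{proof}

\section{Combinatorial Results}\label{sec:comb}

Throughout this section $G$ has $n$ arrows, and $D$ is fixed with $d$ arrows and ends numbered $1,\dots,2d$. We allow each arrow of $D$ to come with a set of \emph{permitted} images in $G$. Initially these are the arrows of the same sign.

\subsection{Bits and tables}
Suppose that the line of $G$ has been cut into at most $W=2^p$ intervals, called \emph{strands}, each containing at most $2^{p'}$ ends. Here $p\ge1$ and $p+p'=O(\log n)$. The \emph{address} of an end is the $p$-digit binary number of its strand, followed by its $p'$-digit position within the strand. The order of the ends is the lexicographic order of their addresses.

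An occurrence gives addresses $x_1<\dots<x_{2d}$. Its \emph{shape} is $(q_1,\dots,q_{2d-1})$, where $q_i$ is the length of the longest common prefix of $x_i$ and $x_{i+1}$. There are $\lesssim1$ shapes, so we fix one and count only occurrences of that shape. The condition on $x_i$ and $x_{i+1}$ is now that their first $q_i$ digits agree, and that
\begin{equation}\label{eq:split}
\text{digit $q_i+1$ of $x_i$ is $0$},\qquad\text{digit $q_i+1$ of $x_{i+1}$ is $1$}.
\end{equation}

Introduce a binary variable $(i,k)$ for the $k$th digit of $x_i$, and identify $(i,k)$ with $(i+1,k)$ whenever $k\le q_i$. The resulting variables are the \emph{bits}, and $k$ is the \emph{level} of the bit $(i,k)$. Bits form a forest in which $(i,k-1)$ is the parent of $(i,k)$. A bit is \emph{coarse} if its level is at most $p$, and \emph{fine} otherwise. The \emph{path} of a coarse bit consists of it and its ancestors. A path has at most $p$ bits, and so admits at most $W$ assignments of values.

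For a set $S$ of arrows of $D$, let $\beta(S)$ be the set of bits of their ends. The \emph{boundary} of $S$ is $\partial S=\beta(S)\cap\beta(S^c)$. Both sets are closed under taking ancestors. An assignment to $\beta(S)$ is \emph{admissible} if, for each arrow in $S$, the two words at its tail and head are the addresses of the tail and head of a permitted image, and obey their own conditions in \eqref{eq:split}.

The \emph{table} $T_S$ sends each assignment to $\partial S$ to its number of admissible extensions. We store only its \emph{entries}, the assignments with nonzero value, and write $|T_S|$ for their number. By trying all images of $S$ we can compute $T_S$ in time $\lesssim n^{|S|}$, and $|T_S|\le n^{|S|}$. When $S$ contains every arrow, $T_S$ is the number we seek.

If $S$ and $S'$ are disjoint, then $\beta(S)\cap\beta(S')=\partial S\cap\partial S'$ and $\partial(S\cup S')\subseteq\partial S\cup\partial S'$. So $T_{S\cup S'}$ is obtained from the product $T_ST_{S'}$ by summing over the bits that are no longer in the boundary. Call two entries \emph{compatible} if they agree on their common bits. After sorting, this computation takes time
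\begin{equation}\label{eq:join}
\lesssim|T_S|+|T_{S'}|+\#\{\text{compatible pairs of entries}\}.
\end{equation}

A \emph{tip} of $S$ is a coarse bit of $\partial S$ with no coarse child in $\partial S$. Let $t(S)$ be the number of tips. The paths of the tips cover the coarse bits of $\partial S$, and no path contains two tips. So $t(S)$ is the least number of paths that cover those bits.

Two arrows of $D$ are \emph{adjacent} if they share a bit of level $p$, which forces their images to have ends on a common strand. The connected components of the adjacency graph are the \emph{clusters}. Arrows that share a fine bit are adjacent, so a union of clusters has no fine bit in its boundary.

\begin{lem}\label{lem:tips}
If $S$ is connected, then $t(S)\le|S|+1$. If $S$ and $S'$ are disjoint and a tip of $S$ lies in $\partial S'$, then $t(S\cup S')\le t(S)+t(S')-1$.
\end{lem}

\begin{proof}
Build a connected $S$ one adjacent arrow at a time. The first arrow brings at most two bits of level $p$, and each later arrow brings at most one more. The paths of these bits cover all coarse bits of $\beta(S)$. For the second statement, take the paths of all tips of $S$ and of $S'$. The path of the given tip lies in $\partial S'$, so it can be omitted.
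\end{proof}

\subsection{Arbitrary Gauss diagrams}
We will merge tables until three remain. The last step is a known case of \cite{NPRR}, whose short proof we include.

\begin{lem}\label{lem:triangle}
If $S_1,S_2,S_3$ partition the arrows of $D$ and their tables $T_1,T_2,T_3$ are known, then the count can be finished in time $\lesssim|T_1|+|T_2|+|T_3|+\sqrt{|T_1||T_2||T_3|}$.
\end{lem}

\begin{proof}
A bit in one of the three boundaries lies in at least two of them. Grouping the bits accordingly, the count is $\sum T_1(c,x,y)T_2(c,y,z)T_3(c,z,x)$. Let $\mu(c,y)$ and $\nu(c,x)$ be the numbers of $z$ that complete an entry of $T_2$ and of $T_3$, respectively. For each entry of $T_1$, run through the shorter of these two lists and look up each $z$ in the other. By Cauchy--Schwarz, the number of look-ups is at most
\[
\sum_{\text{entries of }T_1}\sqrt{\mu\nu}\le\Big(|T_1|\sum_{c,x,y}\mu(c,y)\nu(c,x)\Big)^{1/2}\le\sqrt{|T_1||T_2||T_3|}.\qedhere
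\]
\end{proof}

\begin{prop}\label{prop:explicit}
For $d\ge1$, the number $\langle D,G\rangle$ can be computed in time $\lesssim n^{(d+3)/4}$.
\end{prop}

\begin{proof}
Choose $W=2^p$ with $2n\le W^2<8n$, put $p'=p$, and cut the line after every $W$ ends. Fix a shape. We must count in time $\lesssim W^{(d+3)/2}$.

We maintain a partition of the arrows of $D$ into \emph{blocks}, each with a known table and a positive \emph{weight} $j(S)$. A block is \emph{special} if its boundary contains a fine bit, and \emph{ordinary} otherwise. The \emph{anchors} of an ordinary block are its tips. The anchors of a special block are the level $p$ ancestors of the fine bits in its boundary, and these are tips too. The following conditions will always hold.
\begin{enumerate}
\item[(a)] The weights add up to at most $d$, and each is at most $(d+1)/2$.
\item[(b)] $t(S)\le j(S)+1$ for each block $S$.
\item[(c)] For each anchor of $S$, at most $W^{j(S)}$ entries of $T_S$ take any prescribed values on its path.
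\item[(d)] At most three blocks are special.
\end{enumerate}
For an ordinary block, (c) follows from (b). A block without anchors has empty boundary. So in every case $|T_S|\le W^{j(S)+1}\le W^{(d+3)/2}$.

1. \emph{The initial partition.} Start with the clusters. At most one has more than $d/2$ arrows, and if there is one we split it as follows. An arrow has at most two bits of level $p$, so among any three of its neighbours two are adjacent. In a depth-first spanning tree of the cluster, the children of a vertex are pairwise non-adjacent, so there are at most two of them. Take a lowest vertex whose subtree has more than $d/2$ vertices, and detach the subtrees of its children. Each of these has at most $d/2$ vertices. What remains is connected and has fewer than $d/2+1$ vertices.

Put $j(S)=|S|$ for all blocks. Then (a) and (d) hold, and Lemma \ref{lem:tips} gives (b). Prescribing values on the path of a level $p$ bit of $\beta(S)$ fixes the strand of some end in $S$. Since $S$ is connected, we can then place its arrows one at a time so that each has an end on a strand already determined. Each arrow has at most $W$ possible images. This proves (c), and running over the $W$ prescriptions computes $T_S$ in time $\lesssim W^{j(S)+1}$.

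2. \emph{Two moves.} Call two blocks a \emph{light} pair if their weights add up to at most $d/2$, and a \emph{heavy} pair otherwise. Each move replaces two blocks $S,S'$ by their union. The union can be special only if $S$ or $S'$ is, so (d) is preserved.

\emph{Move I} applies to a light pair if $S$ is ordinary and has a tip in $\partial S'$, or if $S$ and $S'$ share a fine bit. The union gets weight $j(S)+j(S')$, which preserves (a). In both cases an anchor of $S$ lies in $\partial S'$, so Lemma \ref{lem:tips} gives (b). By (c), each entry of $T_{S'}$ is compatible with at most $W^{j(S)}$ entries of $T_S$, so the cost \eqref{eq:join} is $\lesssim W^{d/2+1}$.

To check (c) for a special union, take a fine bit in its boundary. We may assume that this bit lies in $\partial S'$: in the first case it must, and the second case is symmetric in $S$ and $S'$. Its level $p$ ancestor is then an anchor of $S'$. Prescribing values on that path leaves at most $W^{j(S')}W^{j(S)}$ compatible pairs, as required.

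\emph{Move II} applies if $\partial S\subseteq\partial S'$. The union gets weight $j(S')$. Its boundary lies in $\partial S'$, and each entry of $T_{S'}$ is compatible with at most one entry of $T_S$. So (a), (b) and (c) are inherited from $S'$, and the cost is $\lesssim|T_S|+|T_{S'}|$.

3. \emph{With four or more blocks, some move applies.} We may assume that no light pair shares a fine bit. Then every special block forms a heavy pair with another special block. By (a), any two heavy pairs have a block in common. So either the heavy pairs are the three sides of a triangle, or some block $S_0$ belongs to all of them.

In the first case, let $S$ be a block outside the triangle, necessarily ordinary, and let $S_0$ be any other block. In the second case some block $S\ne S_0$ is ordinary, since otherwise $S_0$ would be special as well and (d) would fail. Either way, $S$ is ordinary and forms a light pair with every other block except possibly $S_0$. Each tip of $S$ lies in the boundary of another block. If some tip lies in the boundary of a block other than $S$ and $S_0$, Move I applies. Otherwise all tips lie in $\partial S_0$, so $\partial S\subseteq\partial S_0$ and Move II applies.

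4. \emph{The last three blocks.} After fewer than $d$ moves, at most three blocks remain. The product of the sizes of their tables is at most $W^{d+3}$. Lemma \ref{lem:triangle}, with empty sets added if needed, finishes the count in time $\lesssim W^{(d+3)/2}$.
\end{proof}

\subsection{Gauss diagrams of small width}
An ordering of small width lets us choose strands for which all clusters are small. We then assemble the clusters into blocks that have about $d$ tips in total, and order the blocks so that only about $d/4$ paths' worth of bits must be remembered at any time.

\begin{prop}\label{prop:width}
Let $d\ge2$ and $1\le w\le2n$. Given an ordering of the arrows of $G$ of width at most $w$, the number $\langle D,G\rangle$ can be computed in time $\lesssim w^{d/4}\,n^{O(d^{3/4}\sqrt{\log d})}$, where the constant in the exponent is absolute.
\end{prop}

\begin{proof}
Put $m=\lceil d^{1/4}\rceil$ and $g=\lceil d/m\rceil$.

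1. \emph{Choosing the strands.} An occurrence orders the arrows of $D$ by the ranks of their images. Divide this list into $g$ consecutive groups of $m$ arrows, the last group possibly smaller. Record the groups, and for each $i<g$ record the last arrow of the $i$th group and the rank $c_i$ of its image. There are $\lesssim n^{g-1}\le n^{d/m}$ possible records, and we count the occurrences with each record separately.

Fix a record and set $c_0=0$, $c_g=n$. The $i$th \emph{slab} consists of the arrows of $G$ with rank in $(c_{i-1},c_i]$. An occurrence has the given record exactly when each group maps into its slab and the recorded arrows map to the recorded ranks. We impose this by shrinking the sets of permitted images.

Cut the line of $G$ between any two consecutive ends from different slabs. This gives at most $(g-1)w+1\le gw$ strands, each containing ends from only one slab. Take $W=2^p$ with $gw<W\le2gw$, take $p'=\lceil\log_22n\rceil$, and fix a shape. If arrows from different groups are adjacent, there are no occurrences. So we may assume that every cluster has at most $m$ arrows.

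2. \emph{Forming blocks.} All blocks in this proof are unions of clusters, so $|\partial S|\le p\,t(S)$. Call a block \emph{small} if it has fewer than $m$ arrows, and \emph{large} otherwise. Start with the clusters. As long as a tip of one small block lies in the boundary of another small block, merge the two. At the end every block has fewer than $2m$ arrows, and $t(S)\le|S|+1$ by Lemma \ref{lem:tips}.

A small block with empty boundary contributes only a numerical factor, and we set it aside. For each other small block $S$, choose a tip $u_S$. It lies in the boundary of another block, which must be large. Assign $S$ to one such large block.

For distinct small blocks $S$ and $S'$, the bits $u_S$ and $u_{S'}$ do not lie on a common path. Indeed, if $u_S$ were $u_{S'}$ or an ancestor of it, then $u_S\in\partial S'$ and the merging would not have stopped. Hence a large block $H$ is assigned at most $t(H)\le2m$ small blocks. Let $F$ be the union of $H$ with these blocks. The path of each of their chosen tips lies in $\partial H$, so
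\[ m\le|F|<2m^2,\qquad t(F)\le t(H)+\sum_S\big(t(S)-1\big)\le|F|+1. \]
Call these unions $F_1,\dots,F_r$. Then $r\le d/m$, and
\begin{equation}\label{eq:sizes}
|\partial F_i|\le2m^2p,\qquad\sum_i|\partial F_i|\le(d+d/m)p,\qquad\sum_i|\partial F_i|^2\le4m^2dp^2.
\end{equation}

3. \emph{Ordering the blocks.} Give the $F_i$ independent uniform labels in $\{1,\dots,d^2\}$. For $1\le k\le d^2$, let $N_k$ be the union of the blocks with label at most $k$, and put $\tau=k/d^2$. A bit that lies in some $\partial F_i$ lies in $s\ge2$ of them. It belongs to $\partial N_k$ with probability
\[ 1-\tau^s-(1-\tau)^s\le1-2^{1-s}\le s/4. \]
Summing over bits and using \eqref{eq:sizes}, the mean of $|\partial N_k|$ is at most $(d+d/m)p/4$.

McDiarmid's inequality \cite{McD} concerns a function of independent variables that changes by at most $b_i$ when the $i$th variable changes. It says that the function exceeds its mean by $\lambda$ or more with probability at most $\exp(-2\lambda^2/\sum b_i^2)$. For $|\partial N_k|$ we may take $b_i=|\partial F_i|$. With $\lambda=pm\sqrt{2d\ln(2d^2)}$, the probability is at most $1/(2d^2)$ for each $k$, by \eqref{eq:sizes}. The probability that two labels coincide is at most $\binom r2/d^2<1/2$. So some labelling avoids all these events, and after renumbering,
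\[ |\partial(F_1\cup\dots\cup F_i)|\le\theta p\quad\text{for all }i,\qquad\text{where }\ \theta=\frac d4+\frac d{4m}+m\sqrt{2d\ln(2d^2)}. \]
The algorithm finds such an order by trying all $r!\lesssim1$ of them.

4. \emph{Counting.} Compute the tables of the $F_i$, and of the blocks set aside, by trying all images. This takes time $\lesssim n^{2m^2}$. Then compute the tables of $F_1\cup\dots\cup F_i$ for $i=1,\dots,r$ in turn. Each has at most $2^{\theta p}=W^\theta$ entries, so by \eqref{eq:join} each step takes time $\lesssim W^\theta n^{2m^2}$. The last table is a number, and multiplying it by the factors set aside gives the count for our record and shape.

Since $W\lesssim w\lesssim n$, the time for all records and shapes is
\[ \lesssim n^{d/m+2m^2}\,w^\theta\lesssim w^{d/4}\,n^{5d/(4m)+2m^2+m\sqrt{2d\ln(2d^2)}}. \]
With $m=\lceil d^{1/4}\rceil$, the exponent of $n$ is $O(d^{3/4}\sqrt{\log d})$.
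\end{proof}

\begin{thebibliography}{BBHS24}

\bibitem[AYZ97]{AYZ} N. Alon, R. Yuster and U. Zwick, \emph{Finding and counting given length cycles}, Algorithmica 17 (1997), 209--223.

\bibitem[BBHS21]{Yarn} D. Bar-Natan, I. Bar-Natan, I. Halacheva and N. Scherich, \emph{Yarn ball knots and faster computations}, arXiv:2108.10923.

\bibitem[BBHS24]{Eff} D. Bar-Natan, I. Bar-Natan, I. Halacheva and N. Scherich, \emph{Computing finite type invariants efficiently}, arXiv:2408.15942.

\bibitem[BV21]{BV} D. Bar-Natan and R. van der Veen, \emph{Perturbed Gaussian generating functions for universal knot invariants}, arXiv:2109.02057.

\bibitem[BKM21]{BKM} B. A. Berendsohn, L. Kozma and D. Marx, \emph{Finding and counting permutations via CSPs}, Algorithmica 83 (2021), 2552--2577.

\bibitem[Bur17]{Bur} B. A. Burton, \emph{The HOMFLY-PT polynomial is fixed-parameter tractable}, arXiv:1712.05776.

\bibitem[CKS19]{CKS} M. Cygan, \L. Kowalik and A. Soca\l a, \emph{Improving TSP tours using dynamic programming over tree decompositions}, ACM Trans. Algorithms 15 (2019).

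\bibitem[DG20]{DG} B. Dudek and P. Gawrychowski, \emph{Counting 4-patterns in permutations is equivalent to counting 4-cycles in graphs}, ISAAC 2020.

\bibitem[Gas26]{Gas} S. Gaspers, \emph{Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms}, arXiv:2611.05146.

\bibitem[GPV00]{GPV} M. Goussarov, M. Polyak and O. Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology 39 (2000), 1045--1068.

\bibitem[Koz26]{Koz} L. Kozma, \emph{Faster \#PPM from faster \#3SAT}, arXiv:2610.41048.

\bibitem[LT79]{LT} R. J. Lipton and R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979), 177--189.

\bibitem[McD89]{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem[NPRR18]{NPRR} H. Q. Ngo, E. Porat, C. R\'e and A. Rudra, \emph{Worst-case optimal join algorithms}, J. ACM 65 (2018).

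\bibitem[PV01]{PV} M. Polyak and O. Viro, \emph{On the Casson knot invariant}, J. Knot Theory Ramifications 10 (2001), 711--738.

\end{thebibliography}

\end{document}
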